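# Variational solutions for cylindrical Lévy noise by a single change of measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosmala and Riedle proved well-posedness of monotone stochastic evolution equations driven by an orthogonal cylindrical Lévy process that need not have moments. They solve one equation for each truncation level of the jumps, compare the solutions, and glue them together. We give a shorter proof, in which only one equation is solved. The hypotheses at the different levels can be averaged. The average is exactly the classical hypothesis for the untruncated equation under an equivalent probability measure, under which the noise is square integrable. An appendix shows that one integrability exponent in the original definition of a solution must be corrected for uniqueness to hold.

## 1. Introduction

We consider
$$
dX=F(X)\,dt+G(X)\,dL,\qquad X(0)=X_0, \tag{1}
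$$
in a Gelfand triple, where $L=\sum_j\ell_je_j$ is a cylindrical Lévy process with independent coordinates.

**Previous results.** The variational theory is due to Pardoux and to Krylov and Rozovskii [10] for Wiener noise, and to Gyöngy [6] for locally square-integrable martingales. Marinelli, Scarpa and Stefanelli [11] simplified the Wiener case by using resolvents instead of Galerkin approximations.

For cylindrical noise without moments, the result is Theorem 5.1 of Kosmala and Riedle [9], and I know of no other proof of it. Brzeźniak, Liu and Zhu [3] treat large jumps by interlacing, but impose a further growth condition in the $H$-norm on the small-jump coefficient. Bodó, Cox, Jakubowski and Riedle [2] allow arbitrary cylindrical Lévy noise, but consider mild solutions with Lipschitz coefficients.

The proof in [9] has four parts:

1. a square-integrable existence theorem, whose proof is omitted there;
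2. a construction of the stochastic integral by stopping times;
3. a comparison of the solutions at different truncation levels, which requires extending Itô's formula across the first large jump;
4. a gluing argument over the truncation level and the size of $X_0$.

**What is new.** Section 3 replaces parts 2–4 by one convex combination and one explicit density. It shows that (1) *is* a square-integrable monotone equation under an equivalent measure. Existence, uniqueness and arbitrary initial data are then handled at once, and the solution has finite expected energy under the new measure.

Gaining integrability by a change of measure is an idea of Dellacherie [5] and Bichteler [1], and the Poisson density we use is classical [12, §33]. A general change of measure alters the drift and covariance of the noise, so it need not preserve monotonicity or coercivity. The new point is to choose it so that the drift and covariance become averages of the truncated ones.

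Section 4 proves part 1 in full, by a streamlined version of the method of [11]. No result of [9] is used. Beyond basic stochastic calculus, we quote only the Browder–Minty theorem and Itô's formula for the squared norm.

## 2. The theorem

Let $V$ be a separable reflexive Banach space, densely and continuously embedded in a Hilbert space $H$, so that $V\subset H\subset V^*$. The norms are $\|\cdot\|$, $|\cdot|$ and $\|\cdot\|_*$, with $|v|\le\|v\|$. The pairing $\langle\cdot,\cdot\rangle$ extends the inner product of $H$. Fix $T>0$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. We write "ucp" for uniform convergence on $[0,T]$ in probability.

### Integrals and structural conditions

For a sequence $q=(q_j)$ of nonnegative numbers, let $K_q$ be the Hilbert space of sequences $b=(b_j)$ in $H$ with
$$|b|_q^2=\sum_jq_j|b_j|^2<\infty .$$
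Indices with $q_j=0$ are ignored.

A *$q$-martingale* is a sequence $m=(m_j)$ of real, càdlàg, square-integrable martingales starting at $0$, with predictable brackets $\langle m_i,m_j\rangle_t=\delta_{ij}q_jt$. Suppose $b$ is predictable and $\int_0^T|b|_q^2\,dt<\infty$ a.s. By the Itô isometry and localisation,
$$\int b\,dm:=\sum_j\int b_j\,dm_j$$
converges ucp. It is a locally square-integrable $H$-valued martingale with predictable bracket $\int|b|_q^2\,dt$.

Given $A:V\to V^*$ and $g:V\to K_q$, we say that $(A,g,q)$ *satisfies* (H) *with constants* $\alpha,\lambda>0$ if, for all $u,v,\varphi\in V$:

- **(H1)** $\;2\langle A(v),v\rangle+|g(v)|_q^2+\alpha\|v\|^2\le\lambda(1+|v|^2)$;
- **(H2)** $\;2\langle A(u)-A(v),u-v\rangle+|g(u)-g(v)|_q^2\le\lambda|u-v|^2$;
- **(H3)** $\;\|A(v)\|_*\le\lambda(1+\|v\|)$;
- **(H4)** $\;s\mapsto\langle A(u+sv),\varphi\rangle$ is continuous.

We use the following form of the Browder–Minty theorem [13, Proposition 26.4 and Theorem 26.A].

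> **(BM)** A monotone hemicontinuous map $M:V\to V^*$ is continuous from the norm topology to the weak topology. If moreover $\langle M(v),v\rangle/\|v\|\to\infty$ as $\|v\|\to\infty$, then $M$ is onto.

Under (H), the first assertion applies to $v\mapsto\lambda v-A(v)$, so $A$ is Borel. Conditions (H1)–(H3) give
$$
|g(v)|_q\le C(1+\|v\|),\qquad |g(u)-g(v)|_q^2\le C(1+\|u\|+\|v\|)\,\|u-v\| . \tag{2}
$$
Let $\mathcal U$ be the set of predictable $V$-valued processes $u$ with $\int_0^T\|u\|^2dt<\infty$ a.s. Then $\int A(u)\,dt$ and $\int g(u)\,dm$ are defined for every $u\in\mathcal U$.

### The noise and the coefficients

Let $\ell_1,\ell_2,\dots$ be independent real Lévy processes that are jointly Lévy with respect to $(\mathcal F_t)$. They are the coordinates of $L$ in an orthonormal basis $(e_j)$. Let $\rho_j$ be the Lévy measure of $\ell_j$.

Give a jump of $\ell_j$ of size $x$ the *mark* $(j,x)$. The marks form a Poisson point process with intensity $\nu(\{j\}\times dx)=\rho_j(dx)$. We assume that there are numbers $c_j>0$ such that
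$$
\nu(B_k)\to0\quad\text{as }k\to\infty,\qquad\text{where } B_k=\{(j,x):c_j|x|>k\}. \tag{N}
$$
Fix an integer $k_0\ge1$ with $\nu(B_{k_0})<\infty$. Truncation levels will always be integers $k\geq k_0$.

Deleting from $\ell_j$ the jumps with marks in $B_k$ leaves a Lévy process with bounded jumps. Write it as
$$p_j^kt+m_j^k(t),$$
where $m_j^k(t)$ is centred with variance $q_j^kt$. Then $m^k$ is a $q^k$-martingale.

Let $F:V\to V^*$. The operator $G$ enters only through the vectors $g_j(v)=G(v)e_j\in H$. The drift at level $k$ is
$$F_k(v)=F(v)+\sum_jp_j^k\,g_j(v),$$
where the series is assumed to converge weakly in $V^*$. If $(F_k,g,q^k)$ satisfies (H), put
$$
I_k(u)=\int_0^\cdot F_k(u)\,ds+\int_0^\cdot g(u)\,dm^k,\qquad u\in\mathcal U .
$$

**Definition.** A *solution* of (1) is a pair $(X,\bar X)$ such that $X$ is adapted and càdlàg in $H$, $\bar X\in\mathcal U$, $X=\bar X$ holds $dt\otimes\mathbb P$-a.e., and
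$$X=X_0+\lim_{k\to\infty}I_k(\bar X)\qquad(\text{ucp in }V^*).$$

**Theorem 1.** *Assume* (N). *Assume that, for every $k$, the triple $(F_k,g,q^k)$ satisfies* (H) *with some constants $\alpha_k,\lambda_k>0$. Then $\lim_kI_k(u)$ exists for every $u\in\mathcal U$. For every $\mathcal F_0$-measurable $H$-valued $X_0$, equation* (1) *has a solution, and $X$ is unique up to indistinguishability. Moreover, there is a probability $\mathbb Q\sim\mathbb P$ with bounded density such that*
$$\mathbb E_{\mathbb Q}\Big[\sup_{t\le T}|X(t)|^2+\int_0^T\|\bar X\|^2dt\Big]<\infty .$$

No uniformity in $k$ is assumed. No moments are required of the noise, of the initial value, or of competing solutions.

### Comparison with the statement in [9]

Condition (N) is the third part of assumption (A6) in [9]. In the notation of that paper,
$$F_k(v)=F(v)+P_k^c(1)G^*(v),\qquad |g(v)|_{q^k}=\|G(v)Q_k^{1/2}\|_{\rm HS}.$$
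So our hypotheses on the coefficients are (A1′)–(A4′), with three constants replaced by their maximum.

The integral against $m^k$ is the integral against $M_k^c$ in [9], since the two agree on elementary integrands and obey the same isometry. The integral against $L$ is defined there as the ucp limit of the truncated integrals. Thus $\lim_kI_k(\bar X)$ is $\int F(\bar X)\,ds+\int G(\bar X)\,dL$. We keep the two Lebesgue integrals together because the hypotheses control only their sum.

Two squares are missing from the printed text of [9], and we have restored them. The uniqueness assertion is false if either is left out.

- The right side of (A2′) is printed as $\lambda_k|u-v|$, although the proof in [9] uses the square. Without the square, $x'=\min(|x|^{1/2},1)$ would be admissible.
- Definition 3.2 of [9] asks only for $\int_0^T\|\bar X\|\,dt<\infty$ a.s. Our solution has this property, so the existence assertion is covered as printed. Uniqueness in that larger class fails even for $G=0$, as the appendix shows. The class $\mathcal U$ is the usual one [3, 11].

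## 3. Proof of Theorem 1

We reduce the theorem to the following classical statement, which is proved in Section 4.

**Proposition 2.** *Let $m$ be a $q$-martingale, let $(A,g,q)$ satisfy* (H), *and let $X_0\in L^2(\Omega,\mathcal F_0;H)$. There is a unique adapted process $X$, càdlàg in $H$ and a.e. equal to some $u\in\mathcal U$, such that*
$$X=X_0+\int_0^\cdot A(u)\,ds+\int_0^\cdot g(u)\,dm .$$
*It satisfies $\mathbb E\big[\sup_{t\le T}|X(t)|^2+\int_0^T\|u\|^2dt\big]<\infty$.*

### Step 1. Average the hypotheses

We may assume $\alpha_k\le1$. Choose weights $w_k>0$ with $\sum_kw_k=1$ and $\sum_kw_k(k^2+\lambda_k)<\infty$. Define
$$
A=\sum_kw_kF_k,\qquad p_j=\sum_kw_kp_j^k,\qquad q_j=\sum_kw_kq_j^k,\qquad \theta=\sum_kw_k\mathbf 1_{B_k^c}.
$$
Put $B=B_{k_0}$ and $r_j=\rho_j\{x:c_j|x|>k_0\}$, so that $\sum_jr_j=\nu(B)<\infty$. Note that $0<\theta\le1$.

By the Lévy–Itô decomposition,
$$
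p_j^k=p_j^{k_0}+\int_{k_0<c_j|x|\le k}x\,\rho_j(dx),\qquad
q_j^k=q_j^{k_0}+\int_{k_0<c_j|x|\le k}x^2\rho_j(dx). \tag{3}
$$
These integrals are bounded by $r_jk/c_j$ and $r_jk^2/c_j^2$. Hence the series for $p_j$ and $q_j$ converge, and
$$
p_j=p_j^{k_0}+\int_{c_j|x|>k_0}x\,\theta(j,x)\rho_j(dx),\qquad
q_j=q_j^{k_0}+\int_{c_j|x|>k_0}x^2\theta(j,x)\rho_j(dx). \tag{4}
$$

By (H3), the series for $A$ converges uniformly on bounded subsets of $V$, so $A$ is hemicontinuous. Also $|b|_q^2=\sum_kw_k|b|_{q^k}^2$. Multiply (H1)–(H3) at level $k$ by $w_k$ and add. This shows that **$(A,g,q)$ satisfies (H)** with $\alpha=\sum_kw_k\alpha_k$ and $\lambda=\sum_kw_k\lambda_k$.

### Step 2. Realise the average by a change of measure

By (4), $p_j$ and $q_j$ are the mean and variance that $\ell_j(1)$ would have if the intensity of the marks in $B$ were $\theta\nu$. We now arrange this.

The jumps with marks in $B$ form a Poisson point process of finite rate, independent of $m^{k_0}$. The increments of this pair after time $s$ are independent of $\mathcal F_s$. For bounded measurable $f$ on $B$, let $\Pi_{s,t}(f)$ be the product of the values of $f$ at the finitely many marks in $B$ that occur during $(s,t]$. Then
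$$
\mathbb E\,\Pi_{s,t}(f)=\exp\Big((t-s)\int_B(f-1)\,d\nu\Big),
$$
and these expectations characterise the Poisson law of those marks.

Let $\kappa=\int_B(1-\theta)\,d\nu$. Then $Z_t=e^{\kappa t}\,\Pi_{0,t}(\theta)$ is a bounded, strictly positive martingale on $[0,T]$ with $Z_0=1$. Define
$$
d\mathbb Q=\frac{e^{-|X_0|^2}}{\mathbb E\,e^{-|X_0|^2}}\;Z_T\,d\mathbb P .
$$
This is a probability equivalent to $\mathbb P$, its density is bounded, and $\mathbb E_{\mathbb Q}|X_0|^2<\infty$.

Let $s<t\le T$, and let $Y$ be a bounded measurable function of $m^{k_0}(t)-m^{k_0}(s)$. Bayes' formula gives
$$
\mathbb E_{\mathbb Q}\big[Y\,\Pi_{s,t}(f)\mid\mathcal F_s\big]
=e^{\kappa(t-s)}\,\mathbb E[Y]\;\mathbb E\,\Pi_{s,t}(\theta f)
=\mathbb E[Y]\exp\Big((t-s)\int_B(f-1)\,\theta\,d\nu\Big).
$$
So under $\mathbb Q$, given $\mathcal F_s$, the increment of $m^{k_0}$ keeps its law, and the marks in $B$ form an independent Poisson measure of intensity $(t-s)\theta\nu$.

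The increments $\ell_j(t)-\ell_j(s)$ are therefore $\mathbb Q$-independent of one another and of $\mathcal F_s$. By (4), they have means $(t-s)p_j$ and variances $(t-s)q_j$. Hence
$$m_j(t):=\ell_j(t)-p_jt$$
defines a **$q$-martingale under $\mathbb Q$**.

### Step 3. The equation is unchanged

The class $\mathcal U$ and ucp convergence are the same under $\mathbb P$ and $\mathbb Q$. For $u\in\mathcal U$ define, under $\mathbb Q$,
$$I(u)=\int_0^\cdot A(u)\,ds+\int_0^\cdot g(u)\,dm .$$
We show that $I_k(u)\to I(u)$.

By (3) and Cauchy–Schwarz, $|p_j^k-p_j^n|^2\le r_j(q_j^k+q_j^n)$. A second use of Cauchy–Schwarz, followed by (2), gives
$$
\sum_{j,n}w_n|p_j^k-p_j^n|\,|g_j(v)|\le\nu(B)^{1/2}\big(|g(v)|_{q^k}^2+|g(v)|_q^2\big)^{1/2}\le C_k(1+\|v\|). \tag{5}
$$
We may therefore interchange sums to obtain
$$
\sum_j(p_j^k-p_j)\,g_j(v)=\sum_nw_n\big(F_k(v)-F_n(v)\big)=F_k(v)-A(v). \tag{6}
$$

Let $\Omega_k$ be the event that no mark in $B_k$ occurs during $[0,T]$. On $\Omega_k$ we have $m_j(t)=m_j^k(t)+(p_j^k-p_j)t$ for all $j$ and all $t\le T$. Consequently, a.s. on $\Omega_k$,
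$$
\int_0^\cdot g_j(u)\,dm_j=\int_0^\cdot g_j(u)\,dm_j^k+\int_0^\cdot(p_j^k-p_j)\,g_j(u)\,ds .
$$
Indeed, this identity is clear for elementary integrands, and it extends by ucp approximation to predictable integrands with paths in $L^2(0,T;H)$. If $q_j=0$, all three terms vanish.

Sum over $j$, using (5) for dominated convergence and (6) for the value of the drift. The result is $I(u)=I_k(u)$ a.s. on $\Omega_k$. Since $\mathbb P(\Omega_k)=e^{-T\nu(B_k)}\to1$, it follows that $I_k(u)\to I(u)$ ucp.

Thus $(X,\bar X)$ solves (1) if and only if $X=X_0+I(\bar X)$. By Steps 1 and 2, Proposition 2 applies to this equation under $\mathbb Q$. It gives existence, uniqueness and the moment bound. ∎

## 4. Proof of Proposition 2

We regularise by the resolvent, as in [11], and identify the limit by Minty's argument, as in [10]. In this section $\mathbb E$ refers to the measure under which $m$ is a $q$-martingale.

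### The energy identity

We quote the Itô formula of Gyöngy and Krylov [7, Theorem 1] in the following special case; see also [8].

> **(Itô)** Let $\xi\in L^2(\Omega,\mathcal F_0;H)$. Let $u,a,b$ be predictable, with values in $V,V^*,K_q$ respectively, and with a.s. square-integrable paths. Put $h=\int b\,dm$ and $X=\xi+\int a\,ds+h$. If $X=u$ a.e., then $X$ is a.s. càdlàg in $H$, and
> $$|X(t)|^2=|\xi|^2+2\int_0^t\langle a,u\rangle\,ds+2\int_0^t\langle X(s-),dh(s)\rangle+[h]_t. \tag{7}$$

Equip $[0,T]\times\Omega$ with the predictable $\sigma$-field and the product of $e^{-\lambda t}dt$ with the probability measure. Let $\mathcal V=L^2(V)$ and $\mathcal X=L^2(V)\times L^2(V^*)\times L^2(K_q)$. On the reflexive space $\mathcal X$, consider the continuous quadratic form
$$
\mathcal E(u,a,b)=\mathbb E\int_0^Te^{-\lambda t}\big(2\langle a,u\rangle+|b|_q^2-\lambda|u|^2\big)\,dt .
$$

If $(u,a,b)\in\mathcal X$ in (Itô), then
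$$
\mathbb E\sup_{t\le T}|X(t)|^2<\infty,\qquad e^{-\lambda T}\mathbb E|X(T)|^2-\mathbb E|\xi|^2=\mathcal E(u,a,b). \tag{8}
$$
To see this, let $\sigma=T\wedge\inf\{t:|X(t)|>n\}$. By the inequalities of Davis and Young, the expected supremum on $[0,\sigma]$ of the stochastic integral term in (7) is at most
$$\tfrac12\mathbb E\sup_{0<t\le\sigma}|X(t-)|^2+C\,\mathbb E[h]_T .$$
Absorb the first term and let $n\to\infty$. This proves the first claim, and Davis' inequality then shows that the stochastic integral is a martingale. Taking expectations in (7) and applying the product rule with $e^{-\lambda t}$ proves the second.

For $v\in\mathcal V$ put $\Gamma v=(v,A(v),g(v))$. By (H3) and (2), $\Gamma$ maps bounded subsets of $\mathcal V$ to bounded subsets of $\mathcal X$. Conditions (H1) and (H2) give
$$
\mathcal E(\Gamma v)\le1-\alpha\|v\|_{\mathcal V}^2,\qquad \mathcal E(\Gamma u-\Gamma v)\le0. \tag{9}
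$$

### Uniqueness

Let $D$ be the difference of two solutions, with $V$-valued versions $u$ and $v$. By (7),
$$M=|D|^2-\int_0^\cdot\big(2\langle A(u)-A(v),u-v\rangle+|g(u)-g(v)|_q^2\big)\,ds$$
is a local martingale starting at $0$. By (H2),
$$0\le e^{-\lambda t}|D(t)|^2\le\int_0^te^{-\lambda s}\,dM(s).$$
A nonnegative local martingale starting at $0$ vanishes. Hence $D=0$.

### Approximation

Let $0<\varepsilon\le1/\lambda$. The map $v\mapsto v-\varepsilon A(v)$ is strictly monotone, hemicontinuous and coercive. By (BM) it is a bijection from $V$ to $V^*$. Let $J:H\to V$ be the restriction of its inverse. For $x,y\in H$, condition (H2) gives
$$
2\langle x-y,Jx-Jy\rangle\ge|Jx-Jy|^2+\varepsilon\,|g(Jx)-g(Jy)|_q^2 .
$$
Hence $J$ and $A\circ J=(J-\mathrm{id})/\varepsilon$ are Lipschitz from $H$ to $H$, and $g\circ J$ is Lipschitz from $H$ to $K_q$. Also $J$ is Borel into $V$, because $V$ is separable and its closed balls are weakly compact, hence closed in $H$.

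Picard iteration in $H$ now gives a càdlàg solution, with $\sup_t\mathbb E|X_\varepsilon(t)|^2<\infty$, of
$$
X_\varepsilon=X_0+\int_0^\cdot A(u_\varepsilon)\,ds+\int_0^\cdot g(u_\varepsilon)\,dm,\qquad u_\varepsilon(t)=JX_\varepsilon(t-).
$$
Both $u_\varepsilon$ and $A(u_\varepsilon)$ lie in $L^2(H)$, so $u_\varepsilon\in\mathcal V$ by (H1). By the definition of $J$,
$$X_\varepsilon=u_\varepsilon-\varepsilon A(u_\varepsilon)\quad\text{a.e.} \tag{10}$$

For $a,u\in H$, expanding the square shows that
$$2\langle a,u-\varepsilon a\rangle-\lambda|u-\varepsilon a|^2\le2\langle a,u\rangle-\lambda|u|^2+\varepsilon\lambda^2|u|^2 .$$
Apply (8) to $X_\varepsilon$, with $H$ in place of $V$. Using (10), the last inequality and (9), we obtain
$$
e^{-\lambda T}\mathbb E|X_\varepsilon(T)|^2-\mathbb E|X_0|^2
\le\mathcal E(\Gamma u_\varepsilon)+\varepsilon\lambda^2\|u_\varepsilon\|_{\mathcal V}^2
\le1-(\alpha-\varepsilon\lambda^2)\|u_\varepsilon\|_{\mathcal V}^2. \tag{11}
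$$
So, for small $\varepsilon$, the family $\Gamma u_\varepsilon$ is bounded in $\mathcal X$, and $X_\varepsilon(T)$ is bounded in $L^2(\Omega;H)$.

### Passage to the limit

Along a sequence $\varepsilon\to0$ we have $\Gamma u_\varepsilon\rightharpoonup y=(u,a,b)$ in $\mathcal X$. Put
$$X=X_0+\int_0^\cdot a\,ds+\int_0^\cdot b\,dm .$$
Both integrals are bounded linear operators, hence weakly continuous. Thus $X_\varepsilon\rightharpoonup X$ in $L^2([0,T]\times\Omega;V^*)$. Likewise $X_\varepsilon(T)\rightharpoonup X(T)$ in $L^2(\Omega;V^*)$, and so, by boundedness, in $L^2(\Omega;H)$.

Since $\varepsilon A(u_\varepsilon)\to0$ in $L^2(V^*)$, (10) gives $X=u$ a.e. Therefore $X$ is càdlàg in $H$ and satisfies (8). By (8), (11) and weak lower semicontinuity of the norm,
$$\mathcal E(y)\le\liminf\mathcal E(\Gamma u_\varepsilon).$$

For fixed $v\in\mathcal V$, the map $z\mapsto\mathcal E(z-\Gamma v)-\mathcal E(z)$ is affine and continuous, hence weakly continuous. With (9), this yields
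$$
\mathcal E(y-\Gamma v)\le\liminf\mathcal E(\Gamma u_\varepsilon-\Gamma v)\le0 .
$$
Taking $v=u$ gives $b=g(u)$.

Next take $v=u-s\varphi$, with $\varphi\in\mathcal V$ and $s>0$. Drop the nonnegative term $|b-g(v)|_q^2$, divide by $s$, and let $s\downarrow0$. By (H3), (H4) and dominated convergence,
$$\mathbb E\int_0^Te^{-\lambda t}\langle a-A(u),\varphi\rangle\,dt\le0 .$$
Since $\varphi$ is arbitrary, $a=A(u)$. So $X$ is a solution, and the moment bound follows from (8) and $u\in\mathcal V$. ∎

## Appendix. Uniqueness fails in $L^1(0,T;V)$

This appendix is not part of the proof of Theorem 1. It shows that the square in the definition of $\mathcal U$ cannot be omitted. The iteration is in the spirit of convex integration with temporal intermittency [4].

**Proposition 3.** *There are a Gelfand triple of separable Hilbert spaces, a number $\eta>0$, and a Lipschitz map $F:V\to V^*$ with $F(0)=0$ and*
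$$\langle F(u)-F(v),u-v\rangle\le-\eta\|u-v\|^2,$$
*such that $z(t)=\int_0^tF(z(s))\,ds$ has a nonzero solution in $C([0,T];H)\cap L^1(0,T;V)$.*

With $G=0$, this $F$ satisfies all the hypotheses of Theorem 1, and $0$ is a second solution with the same initial value.

**Proof.** *A periodic profile.* In $\mathbb R^2$ put
$$
\mathbf e=\begin{pmatrix}1\\0\end{pmatrix},\qquad S=\begin{pmatrix}2+\eta&1\\-1&\eta\end{pmatrix},\qquad \pi(z)=2|z\cdot\mathbf e| .
$$
Then $Sz\cdot z=2(z\cdot\mathbf e)^2+\eta|z|^2$, so $|e^{-tS}|\le e^{-\eta t}$ for $t\geq 0$.

Let $\chi(t)=e^{-tS}\mathbf e$ for $t\ge0$, and $\chi(t)=0$ for $t<0$. For $t\ge0$ its first component is $(1-t)e^{-(1+\eta)t}$. Hence $\int\pi(\chi)\to4/e>1$ as $\eta\downarrow0$. Fix $\eta>0$ with $\int\pi(\chi)>1$. Then fix a smooth probability density $\psi$, supported in a sufficiently short interval starting at $0$, such that $\int\pi(\chi*\psi)>1$.

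Put $\phi=\sum_{n\in\mathbb Z}\psi(\cdot+n\tau)$ and $\zeta=\chi*\phi$. For large $\tau$,
$$
\int_0^\tau\pi(\zeta)\ge\int_0^\tau\pi(\chi*\psi)-\int_\tau^\infty\pi(\chi*\psi)>1=\int_0^\tau\phi .
$$
Multiply $\phi$ and $\zeta$ by a common positive constant. We obtain smooth periodic functions, and a number $\gamma$, with
$$
\zeta'=-S\zeta+\phi\,\mathbf e,\qquad\phi\ge0,\qquad \operatorname{mean}\pi(\zeta)=1,\qquad\operatorname{mean}\phi<\gamma<1 .
$$

*One step.* For $h>0$ and $y\in C[0,T]$, let $R_hy$ be the solution of
$$hz'=-Sz+y\,\mathbf e,\qquad z(0)=0 .$$
The operator $R_h$ has norm at most $1/\eta$, both for the supremum norm and for the $L^1$ norm.

Let $y\ge0$ be smooth with $y(0)=0$, and put $y^h=y\,\phi(\cdot/h)$. The function $y\,\zeta(\cdot/h)$ vanishes at $0$ and solves the equation defining $R_hy^h$ up to the error $hy'\zeta(\cdot/h)$. Hence
$$R_hy^h=y\,\zeta(\cdot/h)+O(h)$$
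uniformly on $[0,T]$. By periodic averaging, as $h\to0$:

1. $R_hy^h$ stays uniformly bounded, and $\pi(R_hy^h)\to y$ weak-$*$ in $L^\infty$;
2. for each fixed $h'$, we have $R_{h'}\pi(R_hy^h)\to R_{h'}y$ uniformly, since the convergence is pointwise by item 1 and the derivatives are bounded;
3. $\|y^h\|_{L^1}\to(\operatorname{mean}\phi)\,\|y\|_{L^1}$.

*Iteration.* Start with $h_1=1$ and $y_1(t)=t$, and put $\delta=\frac12\|R_1y_1\|_\infty>0$. Given $h_1,\dots,h_n$ and $y_n$, define
$$z_n^n=R_{h_n}y_n,\qquad z_i^n=R_{h_i}\pi(z_{i+1}^n)\quad(i<n).$$
Set $y_{n+1}=y_n\,\phi(\cdot/h_{n+1})$. By items 1–3, we can choose $h_{n+1}\in(0,1]$ so small that
$$
\max_{i\le n}\|z_i^{n+1}-z_i^n\|_\infty\le\delta2^{-n},\qquad
\|y_{n+1}\|_{L^1}\le\gamma\|y_n\|_{L^1},\qquad
h_{n+1}^{1/2}\|z_{n+1}^{n+1}\|_\infty\le2^{-n}.
$$
The uniform limits $z_i=\lim_nz_i^n$ then exist and satisfy
$$z_i=R_{h_i}\pi(z_{i+1}),\qquad\|z_i-z_i^i\|_\infty\le\delta2^{1-i}. \tag{12}$$
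In particular $z_1\ne0$. Since $\|z_i^i\|_{L^1}\le\eta^{-1}\gamma^{i-1}\|y_1\|_{L^1}$, we also have
$$
\sum_i\|z_i\|_{L^1}<\infty,\qquad\sum_ih_i^{1/2}\|z_i\|_\infty<\infty. \tag{13}
$$

*The equation.* Let $V=\ell^2(\mathbb N;\mathbb R^2)$, and let $H$ be the sequence space with squared norm $\sum_ih_i|v_i|^2$. Define
$$\langle F(v),\varphi\rangle=\sum_i\big(-Sv_i+\pi(v_{i+1})\,\mathbf e\big)\cdot\varphi_i .$$
This map is Lipschitz from $V$ to $V^*$, and $F(0)=0$. With $x_i=(u_i-v_i)\cdot\mathbf e$,
$$
\langle F(u)-F(v),u-v\rangle\le-\eta\|u-v\|^2-2\sum_ix_i^2+2\sum_i|x_i||x_{i+1}|\le-\eta\|u-v\|^2 .
$$

By (13), $z=(z_i)$ belongs to $L^1(0,T;V)\cap C([0,T];H)$. By (12), the identity $z(t)=\int_0^tF(z)\,ds$ holds when tested against finitely supported sequences. These are dense in $V$, so it holds in $V^*$. ∎
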